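\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{pro}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[teo]{Remark}
\newtheorem{nota}[teo]{Notation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\mat}{\mathcal{M}_d(\mathbb{C})}
\newcommand{\da}{^{\downarrow}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\pausa}{\medskip\noindent}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Lidskii's theorems for normal matrices and unitarily invariant norms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lidskii's theorem matches the eigenvalues of two selfadjoint matrices $A$ and $B$ so that the displacements are submajorized by the singular values of $A-B$. We prove two versions of it for arbitrary normal matrices, and for commuting tuples of selfadjoint matrices, with constants that do not depend on the size. In the first one the submajorization holds, and hence covers every unitarily invariant norm, but each eigenvalue of $B$ may be used twice. In the second one the matching is a bijection, and its $k$-th largest displacement is bounded by the mean of the $k$ largest singular values of $A-B$, for all $k$ at once. In both cases the matching does not depend on the norm. We apply these results to the problem of finding the nearest element of a normal unitary orbit.
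\end{abstract}

\tableofcontents

\section{Introduction}

Let $A,B$ be selfadjoint $d\times d$ matrices with eigenvalues $(\alpha_i)$ and $(\beta_i)$, arranged in non-increasing order. Lidskii's inequality \cite{Lidskii} implies that
\begin{equation}\label{eq lidskii}
(|\alpha_i-\beta_i|)_{i}\prec_w s(A-B)\,,
\end{equation}
where $s(\cdot)$ denotes the vector of singular values and $\prec_w$ denotes submajorization. Thus one matching of the eigenvalues serves every unitarily invariant norm (u.i.n.). Equivalently, the unitary orbit of $B$ contains a matrix that commutes with $A$ and is nearest to $A$ for all these norms. Massey, Rios and Stojanoff \cite{MRS} showed that, for strictly convex u.i.n's, these matrices are the only local minimizers of the distance. They used this fact in \cite{MRS2} to solve the generalized frame operator distance problem.

\pausa
The largest class of matrices whose unitary orbits are determined by their eigenvalues is that of normal matrices. What remains of Eq.~\eqref{eq lidskii} in this class is a question that goes back to Mirsky \cite{Mirsky} (see \cite[Chapters VI and VII]{Bhat}). Hoffman and Wielandt \cite{HW} obtained the corresponding inequality for the Frobenius norm. With constant one the inequality is false for the trace norm \cite{Sunder} and for the spectral norm \cite{Holbrook}, so one asks for constants that do not depend on $d$. Bhatia, Davis and McIntosh \cite{BDM} found such a constant for the spectral norm, and for every u.i.n.\ when $A$ and $B$ are unitary. Bouldin \cite{Bouldin} bounded the $\ell^p$ norm of the distances from the eigenvalues of $A$ to the spectrum of $B$, for $p\geq 2$ (see the discussion in \cite{Hansmann}). Recently, Tang \cite{Tang} bounded the largest displacement in terms of a truncated Frobenius norm. In these results on general normal matrices, each matching is produced for one particular norm.

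\pausa
In the present paper we obtain matchings that do not depend on the norm. Our main result is the following.

\begin{teo}\label{teo main}
There is an absolute constant $C$ such that, for all $d$ and all normal $A,B\in\mat$ with eigenvalues $(\alpha_i)_{i=1}^d$ and $(\beta_i)_{i=1}^d$, the following statements hold.
\begin{enumerate}
\item There is a map $\eta:\{1,\ldots,d\}\to\{1,\ldots,d\}$, which takes each value at most twice, such that
$$(|\alpha_i-\beta_{\eta(i)}|)_{i}\prec_w C\,s(A-B)\,.$$
\item There is a permutation $\pi$ such that, for every $1\leq k\leq d$, the $k$-th largest of the numbers $|\alpha_i-\beta_{\pi(i)}|$ is at most
$$\frac{C}{k}\,\sum_{j=1}^k s_j(A-B)\,.$$
\end{enumerate}
\end{teo}

\pausa
Both items hold for commuting $q$-tuples of selfadjoint matrices, with $C$ depending only on $q$. In item 1 the multiplicity $2$ can be replaced by $1+1/m$, at the cost of a constant that depends on $m$ (Theorem \ref{teo mayo}). Item 2 is the best bound for the individual displacements, up to the constant, even for selfadjoint matrices (Remark \ref{rem sharp}).

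\pausa
Each item relaxes Eq.~\eqref{eq lidskii} in one respect: the first gives up injectivity, and the second replaces the singular values by their running means. We do not prove that a \emph{permutation} satisfies the submajorization in item 1. Our permutation gives a constant independent of $d$ for every u.i.n.\ that satisfies Hardy's inequality uniformly in $d$, and the factor $1+\log d$ for the remaining ones.

\pausa
From \cite{BDM} we take two ideas: Hall's theorem, and the use of Fourier multipliers to separate spectral subspaces. Item 1 rests on a further monotonicity formula for the trace norm, in which the losses at all time scales add up to a telescoping integral. This way of summing over scales is familiar from quantitative differentiation \cite{CKN}. Item 2 asks for a perfect matching that satisfies many constraints simultaneously, which Hall's theorem does not provide. We obtain it by joining the two eigenbases through a chain of almost local projections, and truncating the exterior powers of this chain.

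\pausa
The paper is organized as follows. Section \ref{sec prelis} fixes the notation and collects the facts that we need. In Sections \ref{sec mayo} and \ref{sec perm} we prove the two items of Theorem \ref{teo main}, in the setting of commuting tuples. In Section \ref{sec applic} we apply them to unitary orbits of normal matrices.

\section{Preliminaries}\label{sec prelis}

{\bf Notation and terminology}. We write $\I_d=\{1,\ldots,d\}$. For $x\in\R^d$, the vector $x\da$ is its non-increasing rearrangement, and $D_x$ is the diagonal matrix with diagonal $x$. For $x,y\in\R^d_{\geq0}$ we write $x\prec_w y$ if $\sum_{j\leq k}x\da_j\leq\sum_{j\leq k}y\da_j$ for every $k\in\I_d$. The singular values of a matrix $X$ are $s_1(X)\geq s_2(X)\geq\ldots$ We denote by $\|X\|$ the spectral norm and by $\|X\|_p$ the Schatten norms. The Euclidean norm of $\R^q$ is denoted by $|\cdot|$.

\pausa
The following facts can be found in \cite{Bhat}.

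\begin{teo}\label{teo prelis}
Let $X,Y$ be matrices of the same size.
\begin{enumerate}
\item If $s(X)\prec_w s(Y)$ then $N(X)\leq N(Y)$ for every u.i.n.\ $N$. Moreover, $\sum_j(s_j(X)-c)^+\leq\sum_j(s_j(Y)-c)^+$ for every $c\geq0$.
\item (Weyl) $s_{i+j-1}(X+Y)\leq s_i(X)+s_j(Y)$.
\item (Lidskii--Mirsky) $\sum_j|s_j(X)-s_j(Y)|\leq\|X-Y\|_1$.
\item If $X,Y$ are positive semidefinite then $\|X^{1/2}-Y^{1/2}\|\leq\|X-Y\|^{1/2}$.
\item The $n$-th exterior power satisfies $\|\Lambda^nX\|=\prod_{j\leq n}s_j(X)$, and its entries are the $n\times n$ minors of $X$.
\end{enumerate}
\end{teo}

\begin{nota}\label{nota tuples}
Let $(A_1,\ldots,A_q)$ and $(B_1,\ldots,B_q)$ be two commuting tuples of selfadjoint matrices in $\mat$. We consider:
\begin{enumerate}
\item Orthonormal bases $\{a_i\}_{i\in\I_d}$ and $\{b_j\}_{j\in\I_d}$ of joint eigenvectors, with joint eigenvalues $\alpha_i,\beta_j\in\R^q$. That is, $A_la_i=\alpha_{il}\,a_i$ and $B_lb_j=\beta_{jl}\,b_j$.
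\item The unitary matrix $U=(u_{ij})$ given by $u_{ij}=\langle b_j,a_i\rangle$. Since
\begin{equation}\label{eq desplaz}
(\alpha_{il}-\beta_{jl})\,u_{ij}=\langle(A_l-B_l)\,b_j,a_i\rangle\,,
\end{equation}
the matrix with entries $(\alpha_{il}-\beta_{jl})\,u_{ij}$ has the same singular values as $A_l-B_l$.
\item The non-increasing vector $\sigma=\sum_{l=1}^q s(A_l-B_l)$, and its partial sums $S_k=\sum_{j\leq k}\sigma_j$.
\end{enumerate}
\end{nota}

\noindent
A normal matrix corresponds to the commuting pair formed by its real and imaginary parts. For two normal matrices $A,B$ we get $q=2$ and $\sigma\prec_w 2\,s(A-B)$. Hence Theorem \ref{teo main} follows from Theorems \ref{teo mayo} and \ref{teo perm} below.

\section{Lidskii's theorems for commuting tuples}

\subsection{Submajorization}\label{sec mayo}

For each $i$, the numbers $|u_{ij}|^2$ form a probability distribution on the eigenvalues $\beta_j$. The mean distances to $\alpha_i$ under these distributions can be too large for our purposes. We show that their quantiles satisfy Lidskii's inequality. We begin with one selfadjoint pair.

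\begin{pro}\label{pro cuantiles}
Consider Notation \ref{nota tuples} with $q=1$, and write $A=A_1$ and $B=B_1$. Given $0<\varepsilon<1$, let
$$\rho_i=\max\Big\{r\geq0:\ \sum_{j:\,|\alpha_i-\beta_j|\geq r}|u_{ij}|^2\geq\varepsilon\Big\}\qquad\text{for } i\in\I_d\,.$$
Then $(\rho_i)_{i\in\I_d}\prec_w c_\varepsilon\,s(A-B)$, where $c_\varepsilon=\frac{32}{\varepsilon}\log\lceil 16/\varepsilon\rceil$.
\end{pro}

\begin{proof}
Fix $J\subset\I_d$ and let $P$ be the orthogonal projection onto the span of $\{a_i\}_{i\in J}$. Let $n=\lceil16/\varepsilon\rceil$. For $t>0$ set
$$M_t=(e^{-itB}e^{itA}-I)\,P\qquad\text{and}\qquad \ell(t)=\|M_t\|_1/t\,.$$
Then $\|M_t\|\leq2$. The function $\ell$ is continuous, with $\ell(0^+)=\|(A-B)P\|_1$ and $\ell(\infty)=0$. Since $P$ commutes with $A$,
$$M_{nt}=\sum_{h=0}^{n-1}e^{-ihtB}\,M_t\,e^{ihtA}\,.$$
Let $J'\subset J$ and let $Q$ be the projection onto the span of $\{a_i\}_{i\in J'}$. It also commutes with $A$, so
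\begin{equation}\label{eq subad}
\|M_{nt}\|_1\leq\|M_{nt}Q\|_1+\|M_{nt}(I-Q)\|_1\leq2\,\#J'+n\,\|M_t(I-Q)\|_1\,.
\end{equation}
By the Cauchy--Schwarz and the arithmetic-geometric mean inequalities,
$$\|M_t(I-Q)\|_1\leq\big\||M_t|^{1/2}\big\|_2\,\big\||M_t|^{1/2}(I-Q)\big\|_2\leq\|M_t\|_1-\tfrac12\tr(Q\,|M_t|)\,.$$
Moreover $|M_t|\geq\frac12M_t^*M_t$, so $\tr(Q\,|M_t|)\geq\frac12\sum_{i\in J'}\|M_ta_i\|^2$. We insert these bounds in Eq.~\eqref{eq subad} and take $J'=\{i\in J:\|M_ta_i\|^2>8/n\}$. This gives
$$\sum_{i\in J}\Big(\|M_ta_i\|^2-\frac8n\Big)^+\leq4\,t\,\big(\ell(t)-\ell(nt)\big)\,.$$
For $0<x<y$ we have $\int_x^y(\ell(t)-\ell(nt))\frac{dt}t=\int_x^{nx}\ell(t)\frac{dt}t-\int_y^{ny}\ell(t)\frac{dt}t$. Letting $x\to0$ and $y\to\infty$ we obtain
\begin{equation}\label{eq telesc}
\sum_{i\in J}\int_0^\infty\Big(\|M_ta_i\|^2-\frac8n\Big)^+\frac{dt}{t^2}\leq4\log n\ \|(A-B)P\|_1\,.
\end{equation}

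Now let $i\in J$ with $\rho_i>0$, and set $T=4/\rho_i$. If $|x|\geq\rho_i$, an integration by parts gives
$$\Big|\int_T^\infty\cos(tx)\,\frac{dt}{t^2}\Big|\leq\frac{2}{|x|\,T^2}\leq\frac1{2T}\,,\qquad\text{so}\qquad\int_T^\infty(2-2\cos(tx))\,\frac{dt}{t^2}\geq\frac1T\,.$$
Since $\|M_ta_i\|^2=\sum_j|u_{ij}|^2\,\big(2-2\cos(t(\alpha_i-\beta_j))\big)$, the $i$-th integral in Eq.~\eqref{eq telesc} is at least $(\varepsilon-8/n)/T\geq\varepsilon\rho_i/8$. Therefore
$$\sum_{i\in J}\rho_i\leq c_\varepsilon\,\|(A-B)P\|_1\leq c_\varepsilon\sum_{j\leq\#J}s_j(A-B)\,.\qedhere$$
\end{proof}

\begin{teo}\label{teo mayo}
Consider Notation \ref{nota tuples}. Let $m\geq1$ be an integer and let $\varepsilon=1/(q(m+1))$. There exist $\rho\in\R^d_{\geq0}$ with $\rho\prec_w c_\varepsilon\,\sigma$, and an injective map $\iota:\I_d\times\I_m\to\I_d\times\I_{m+1}$, such that
$$\iota(i,h)=(j,h')\ \implies\ |\alpha_i-\beta_j|\leq\rho_i\,.$$
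In particular (case $m=1$), there is a map $\eta:\I_d\to\I_d$, which takes each value at most twice, such that $(|\alpha_i-\beta_{\eta(i)}|)_{i\in\I_d}\prec_w c_{1/(2q)}\,\sigma$.
\end{teo}

\begin{proof}
Apply Proposition \ref{pro cuantiles} to each pair $(A_l,B_l)$, with the same bases $\{a_i\}$ and $\{b_j\}$. We get vectors $\rho^{(l)}$, and their sum $\rho$ satisfies $\rho\prec_w c_\varepsilon\,\sigma$. If $|\alpha_i-\beta_j|>\rho_i$ then $|\alpha_{il}-\beta_{jl}|>\rho_i^{(l)}$ for some $l$. By the maximality of $\rho_i^{(l)}$,
$$\sum_{j:\,|\alpha_i-\beta_j|\leq\rho_i}|u_{ij}|^2\geq1-q\,\varepsilon=\frac m{m+1}\qquad\text{for } i\in\I_d\,.$$
Given $J\subset\I_d$, let $J^*$ be the set of those $j$ such that $|\alpha_i-\beta_j|\leq\rho_i$ for some $i\in J$. The columns of $U$ are unit vectors, so
$$\#J^*\geq\sum_{i\in J}\,\sum_{j\in J^*}|u_{ij}|^2\geq\frac m{m+1}\,\#J\,.$$
This is Hall's condition for the existence of $\iota$.
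\end{proof}

\subsection{A permutation for all scales}\label{sec perm}

In this section we prove the following result.

\begin{teo}\label{teo perm}
For every $q$ there is a constant $C_q$ with the following property. In the setting of Notation \ref{nota tuples}, there is a permutation $\pi$ of $\I_d$ such that the vector $\Delta=(|\alpha_i-\beta_{\pi(i)}|)_{i\in\I_d}$ satisfies
$$\Delta\da_k\leq C_q\,\frac{S_k}{k}\qquad\text{for every } k\in\I_d\,.$$
\end{teo}

\noindent
Let $\Omega=\Omega_A\sqcup\Omega_B$ be the disjoint union of two copies of $\I_d$. We identify $\C^\Omega$ with $\C^d\oplus\C^d$, and we let $Q=I\oplus0$ be the projection onto the coordinates in $\Omega_A$.

\pausa
The first lemma contains the combinatorial part of the argument. It converts a slowly moving chain of projections from $I-Q$ to $Q$ into a chain of subsets from $\Omega_B$ to $\Omega_A$, in which few points move at the late steps.

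\begin{lem}\label{lem cadena}
For every $\lambda>1$ there is $L=L(\lambda)\geq4$ with the following property. For $0\leq m\leq M$, where $M\geq1$, let $P_m$ be orthogonal projections and $T_m=Q+E_m$ be matrices acting on $\C^\Omega$, and let $\kappa_m\geq0$. Assume that:
\begin{enumerate}
\item $T_0=P_0=I-Q$ and $E_M=0$;
\item $\|P_m-P_{m-1}\|\leq\frac1{20}$ and $\|T_m-P_m\|\leq\frac1{20}$, for $1\leq m\leq M$;
\item $\|E_m\|_1\leq\kappa_m$ for every $m$, \ $\kappa_{m+1}\leq\kappa_m/\lambda$ for $m<M$, and $\kappa_{M-1}\geq1$.
\end{enumerate}
Then there are subsets $\Omega_B=Z_0,Z_1,\ldots,Z_M=\Omega_A$ of $\Omega$, and bijections $\tau_m:Z_{m-1}\to Z_m$, such that $\tau_m$ moves at most $L\kappa_{m-1}$ points, and
$$\tau_m(\omega)\neq\omega\ \implies\ (E_m)_{\tau_m(\omega),\,\omega}\neq0\,.$$
\end{lem}

\begin{proof}
Let $\Gamma=\lambda/(\lambda-1)$, so that $\sum_{m\geq l}\kappa_m\leq\Gamma\kappa_l$. Choose $L\geq 4$ such that
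\begin{equation}\label{eq L}
2\sum_{j\geq0}\exp\big(-(L-3-6\Gamma)\,\lambda^j\big)<1\,.
\end{equation}
For $Z\subset\Omega$ with $d$ elements, let $e_Z\in\Lambda^d\C^\Omega$ be the corresponding basis vector. Define
$$V_0=0\oplus\C^d\,,\quad V_m=T_mV_{m-1}\,,\qquad w_0=e_{\Omega_B}\,,\quad w_m=(\Lambda^dT_m)\,w_{m-1}\,.$$

\pausa
{\it Step 1: the subspaces $V_m$ follow the projections $P_m$.} We claim that $\|(I-P_m)y\|\leq\frac14\|y\|$ for $y\in V_m$, and that
\begin{equation}\label{eq cono}
\|T_my\|\geq\tfrac9{10}\,\|y\|\qquad\text{for } y\in V_{m-1}\,.
\end{equation}
The first assertion is clear for $m=0$. Assume it for $m-1$, and let $y\in V_{m-1}$ be a unit vector. Then $\|(I-P_m)y\|\leq\frac3{10}$, so $\|P_my\|\geq\frac{19}{20}$ and $\|T_my\|\geq\frac9{10}$. Also,
$$\|(I-P_m)T_my\|=\|(I-P_m)(T_m-P_m)y\|\leq\tfrac1{20}\leq\tfrac14\,\|T_my\|\,.$$
This proves the claim. In particular $\dim V_m=d$, and $w_m\neq0$ spans $\Lambda^dV_m$.

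\pausa
{\it Step 2: little volume is lost at the late steps.} Let $0\leq m<M$ and let $J:\C^d\to\C^\Omega$ be an isometry with range $V_m$. By Eq.~\eqref{eq cono} we can write $J=T_mR$ with $\|R\|\leq\frac{10}9$ (for $m=0$ take $R=J$). Hence $(I-Q)J=(I-Q)E_mR$, and
$$\|T_{m+1}J-J\|_1=\|E_{m+1}J-(I-Q)J\|_1\leq\kappa_{m+1}+\tfrac{10}9\,\kappa_m\leq3\,\kappa_m\,.$$
Thus the $d$ singular values $s_j$ of $T_{m+1}J$ satisfy $\sum_j|s_j-1|\leq3\kappa_m$. By Eq.~\eqref{eq cono} they also satisfy $s_j\geq\frac9{10}$, so $\log s_j\geq-\frac{10}9|s_j-1|$. Therefore
$$\|w_{m+1}\|=\|w_m\|\prod_js_j\geq e^{-4\kappa_m}\|w_m\|\,.$$
It follows that
\begin{equation}\label{eq volumen}
\|w_l\|\leq e^{4\Gamma\kappa_l}\,\|w_M\|\qquad\text{for } 0\leq l\leq M\,.
\end{equation}

\pausa
{\it Step 3: truncation.} For $1\leq m\leq M$, expand
$$\Lambda^d(Q+zE_m)=\sum_{a=0}^dz^a\,C_{m,a}\qquad\text{and set}\qquad\Theta_m=\sum_{a\leq L\kappa_{m-1}}C_{m,a}\,.$$
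Since $s_j(Q+zE_m)\leq1+|z|\,s_j(E_m)$, we have $\|\Lambda^d(Q+zE_m)\|\leq e^{|z|\kappa_m}$. Cauchy's estimate on the circle $|z|=e$ gives $\|C_{m,a}\|\leq e^{3\kappa_m-a}$. Using that $\kappa_{m-1}\geq1$ we get
\begin{equation}\label{eq cola}
\|\Lambda^dT_m-\Theta_m\|\leq2\,e^{-(L-3)\kappa_{m-1}}\leq1\qquad\text{and}\qquad\|\Theta_m\|\leq e^{\kappa_m}+1\leq e^{2\kappa_{m-1}}\,.
\end{equation}
We now use the identity
$$w_M-\Theta_M\cdots\Theta_1\,w_0=\sum_{l=1}^M\Theta_M\cdots\Theta_{l+1}\,(\Lambda^dT_l-\Theta_l)\,w_{l-1}\,.$$
By Eqs.~\eqref{eq volumen} and \eqref{eq cola}, the $l$-th term has norm at most
$$e^{2\Gamma\kappa_{l-1}}\cdot2\,e^{-(L-3)\kappa_{l-1}}\cdot e^{4\Gamma\kappa_{l-1}}\,\|w_M\|\,.$$
Since $\kappa_{l-1}\geq\lambda^{M-l}$, Eq.~\eqref{eq L} shows that the sum has norm less than $\|w_M\|$. Hence $\Theta_M\cdots\Theta_1\,w_0\neq0$.

\pausa
{\it Step 4: the bijections.} As $E_M=0$, the operator $\Theta_M=\Lambda^dQ$ is the projection onto $\C\,e_{\Omega_A}$. Expanding the product $\Theta_M\cdots\Theta_1\,w_0$ in the basis $\{e_Z\}$, we find sets $\Omega_B=Z_0,\ldots,Z_M=\Omega_A$ such that $\langle\Theta_me_{Z_{m-1}},e_{Z_m}\rangle\neq0$ for every $m$. So the minor of $Q+zE_m$ with rows $Z_m$ and columns $Z_{m-1}$ has a non-zero coefficient of some degree $a\leq L\kappa_{m-1}$.

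By the Leibniz formula, there is then a bijection $\tau_m:Z_{m-1}\to Z_m$ such that $(E_m)_{\tau_m(\omega),\omega}\neq0$ at $a$ points $\omega$, and $Q_{\tau_m(\omega),\omega}\neq0$ at the other points. The latter points are fixed, because $Q$ is diagonal.
\end{proof}

\pausa
Next we construct such a chain from the unitary matrix $U$.

\begin{nota}\label{nota suav}
Consider Notation \ref{nota tuples}.
\begin{enumerate}
\item We place the points of $\Omega$ in $\R^q$, by setting $\gamma_i=\alpha_i$ for $i\in\Omega_A$ and $\gamma_j=\beta_j$ for $j\in\Omega_B$. For $t\in\R^q$ and a matrix $Y$ on $\C^\Omega$, let $Y(t)$ be the matrix with entries $e^{i\langle t,\gamma_\omega-\gamma_{\omega'}\rangle}\,Y_{\omega\omega'}$. It is unitarily equivalent to $Y$. We regard $d\times d$ matrices $W$ as upper right corners, so that $W(t)$ has entries $e^{i\langle t,\alpha_i-\beta_j\rangle}\,W_{ij}$.
\item We fix a probability density $\varphi$ in the Schwartz class of $\R^q$ whose Fourier transform is supported in the open unit ball. For instance, take $\varphi=|\psi|^2$ with $\widehat\psi$ smooth and supported near the origin. Let $\mu=\int|t|\,\varphi(t)\,dt$. For $r>0$ set
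$$\cE_r(Y)=\int_{\R^q}Y(t/r)\,\varphi(t)\,dt\qquad\text{and}\qquad U_r=\cE_r(U)\,.$$
The map $\cE_r$ is contractive for every u.i.n., and it fixes the diagonal matrices. Moreover, $\cE_r(Y)_{\omega\omega'}=0$ whenever $|\gamma_\omega-\gamma_{\omega'}|\geq r$.
\item For a contraction $W\in\mat$, let $R_W=(I-W^*W)^{1/2}$. Let $P[W]$ be the projection onto the range of the isometry $y\mapsto Wy\oplus R_Wy$ (a column of Halmos' unitary dilation). That is,
$$P[W]=\begin{pmatrix}WW^*&WR_W\\R_WW^*&R_W^2\end{pmatrix}.$$
Notice that $P[0]=I-Q$, $P[U]=Q$ and $P[W](t)=P[W(t)]$.
\item We let $\delta=1/6400$, and
$$\kappa(r)=\frac2\delta\,\sum_{j\in\I_d}\Big(\frac{\mu\,\sigma_j}r-\delta\Big)^+\qquad\text{for } r>0\,.$$
Then $\kappa(\lambda r)\leq\kappa(r)/\lambda$ for every $\lambda\geq1$.
\end{enumerate}
\end{nota}

\begin{lem}\label{lem proyecciones}
Consider Notation \ref{nota suav}. There are constants $\lambda>1$ and $K\geq1$, which depend only on $q$, such that the following hold for every $r>0$:
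\begin{enumerate}
\item $\|P[U_{\lambda r}]-P[U_r]\|\leq\frac1{20}$.
\item There is a matrix $E^{(r)}$ on $\C^\Omega$ such that
$$\|Q+E^{(r)}-P[U_r]\|\leq\tfrac1{20}\,,\qquad\|E^{(r)}\|_1\leq\kappa(r)\,,$$
and $E^{(r)}_{\omega\omega'}=0$ whenever $|\gamma_\omega-\gamma_{\omega'}|\geq Kr$.
\item If $\kappa(r)<2$ then $E^{(r)}=0$. If $U_r=0$ then $Q+E^{(r)}=I-Q$ and $\kappa(r)\geq2d$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $W,W'$ be contractions and $h=\|W-W'\|\leq2$. By item 4 of Theorem \ref{teo prelis}, $\|R_W-R_{W'}\|\leq\sqrt{2h}$. So the two isometries differ in norm by at most $2\sqrt{2h}$, and
\begin{equation}\label{eq holder}
\|P[W]-P[W']\|\leq6\,\|W-W'\|^{1/2}\,.
\end{equation}
Changing variables in the definition of $U_r$, we see that
$$\|U_{\lambda r}-U_r\|\leq\|\lambda^q\varphi(\lambda\,\cdot)-\varphi\|_{L^1}\qquad\text{and}\qquad\|U_r(t)-U_r\|\leq\|\varphi(\cdot-rt)-\varphi\|_{L^1}\,.$$
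The first bound and Eq.~\eqref{eq holder} give item 1, for $\lambda$ close enough to $1$. The second bound gives
\begin{equation}\label{eq casi local}
\|\cE_{Kr}(P[U_r])-P[U_r]\|\leq6\int\|\varphi(\cdot-t/K)-\varphi\|_{L^1}^{1/2}\,\varphi(t)\,dt\leq\frac1{40}
\end{equation}
for $K$ large enough, by dominated convergence. Both choices depend only on $\varphi$.

\pausa
We now count the large eigenvalues of $P[U_r]-Q$. Differentiating $U(xt)$ with respect to $x\in[0,1]$ and using Eq.~\eqref{eq desplaz}, we get $\sum_{j\leq k}s_j(U(t)-U)\leq|t|\,S_k$ for every $k$. Hence $s(U-U_r)\prec_w\frac\mu r\,\sigma$. Let $n(r)$ be the number of singular values of $U-U_r$ that exceed $2\delta$. Then
\begin{equation}\label{eq conteo}
n(r)\leq\frac1\delta\,\sum_j\big(s_j(U-U_r)-\delta\big)^+\leq\frac{\kappa(r)}2\,.
\end{equation}
For $j>n(r)$, Weyl's inequality gives $s_{d-j+1}(U_r)\geq1-2\delta$. Therefore $s_j(R_{U_r})\leq2\sqrt\delta=\frac1{40}$.

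A singular value decomposition of $U_r$ splits $P[U_r]-Q$ into $d$ blocks
$$\begin{pmatrix}-x^2&x\sqrt{1-x^2}\\x\sqrt{1-x^2}&x^2\end{pmatrix},\qquad x=s_j(R_{U_r})\,,$$
and each block has eigenvalues $\pm x$. Let $F$ be the spectral part of $P[U_r]-Q$ that corresponds to the eigenvalues of modulus greater than $\frac1{40}$. Then
$$\|F\|_1\leq2\,n(r)\leq\kappa(r)\qquad\text{and}\qquad\|Q+F-P[U_r]\|\leq\tfrac1{40}\,.$$
Set $E^{(r)}=\cE_{Kr}(F)$. Since $Q+E^{(r)}=\cE_{Kr}(Q+F)$, item 2 follows from Eq.~\eqref{eq casi local}.

\pausa
If $\kappa(r)<2$ then $n(r)=0$, so $F=0$. If $U_r=0$ then $n(r)=d$, so $\kappa(r)\geq2d$ by Eq.~\eqref{eq conteo}. In this case $F=I-2Q$ is diagonal, and thus $E^{(r)}=F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo perm}]
The vector $\sigma$ depends continuously on the tuples, and there are finitely many permutations. So, replacing $A_1$ by $A_1+xI$ with $x$ small, we can assume that
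$$r_0=\min_{i,j}|\alpha_i-\beta_j|>0\,.$$
Then $U_{r_0}=0$ and $\sigma_1>0$. Let $\lambda$ and $K$ be as in Lemma \ref{lem proyecciones}, and set
$$r_m=\lambda^mr_0\,,\qquad\kappa_m=\kappa(r_m)\,,\qquad P_m=P[U_{r_m}]\,,\qquad E_m=E^{(r_m)}\,.$$
Let $M$ be the first index with $\kappa_M<2$. Since $\kappa_0\geq2d$, we have $M\geq1$. By Lemma \ref{lem proyecciones}, these data satisfy the hypotheses of Lemma \ref{lem cadena}. We obtain a bijection $\tau_M\circ\cdots\circ\tau_1:\Omega_B\to\Omega_A$, and we let $\pi$ be its inverse.

\pausa
The map $\tau_l$ moves at most $L\kappa_{l-1}$ points, each one by a distance less than $Kr_l$. Let $\Gamma=\lambda/(\lambda-1)$ and $0\leq m\leq M-1$. A point that stays fixed at all the steps $l>m$ travels a distance at most $K\sum_{l\leq m}r_l\leq K\Gamma r_m$. Hence
\begin{equation}\label{eq largos}
\#\{i\in\I_d:\ \Delta_i>K\Gamma r_m\}\leq L\sum_{l>m}\kappa_{l-1}\leq L\Gamma\kappa_m\,.
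\end{equation}
For $m=M-1$ this set is empty, because $E_M=0$ forces $\tau_M$ to be the identity.

\pausa
Fix $k\in\I_d$ and let
$$r_*=\frac{4\mu L\Gamma}{\delta}\,\frac{S_k}k\,.$$
For $j>k$ we have $\sigma_j\leq S_k/k$, so these indices do not contribute to $\kappa(r_*)$. Therefore
$$\kappa(r_*)\leq\frac{2\mu\,S_k}{\delta\,r_*}=\frac k{2L\Gamma}\,.$$
In particular $r_0<r_*$, since $\kappa(r_0)\geq2d$. Let $m$ be the first index in $\{0,\ldots,M-1\}$ with $r_m\geq r_*$, or let $m=M-1$ if there is no such index. In both cases $r_m\leq\lambda r_*$, and the set in Eq.~\eqref{eq largos} has fewer than $k$ elements. Thus $\Delta\da_k\leq K\Gamma\lambda\,r_*$. This proves the theorem, with $C_q=4\mu LK\lambda\Gamma^2/\delta$.
\end{proof}

\begin{rem}\label{rem sharp}
The bound $S_k/k$ cannot be improved by more than a constant factor, even for $q=1$. Fix $k\leq d$. Let $\beta_j=10j$ for $j\in\I_d$, let $\alpha_j=\beta_j+1/k$ for $j\leq k$, and let $\alpha_j=\beta_j$ otherwise. These lists interlace, so they are the spectra of selfadjoint matrices $A$ and $B$ such that $A-B$ is positive, with rank one and trace one. Then $S_k/k=1/k$, while $k$ eigenvalues of $A$ lie at distance $1/k$ from the spectrum of $B$. Notice that $s_k(A-B)=0$ for $k\geq2$.

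The constant in item 1 of Theorem \ref{teo main} cannot be taken equal to one. Indeed, for
$$A=\begin{pmatrix}0&1\\1&0\end{pmatrix}\qquad\text{and}\qquad B=\begin{pmatrix}0&1\\-1&0\end{pmatrix}$$
we have $s(A-B)=(2,0)$, while $|\alpha_i-\beta_j|=\sqrt2$ for all $i,j$.
\end{rem}

\section{Application: nearest elements of normal orbits}\label{sec applic}

Let $S\in\mat$ be normal and let $\beta\in\C^d$. Consider the orbit
$$\cO_\beta=\{V^*D_\beta V:\ V\ \text{unitary}\}\,.$$
Given a u.i.n.\ $N$, we are interested in the minimum of $G\mapsto N(S-G)$ on $\cO_\beta$. When $S$ is selfadjoint and $\beta$ is real, this is the function studied in \cite{MRS}, and its minimum is attained at a matrix that commutes with $S$. For normal orbits this is no longer true, as the second example in Remark \ref{rem sharp} shows for the trace norm. We now see that any element of the orbit can be replaced by a commuting one, at a cost that is controlled in all norms simultaneously.

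\pausa
For a non-zero, non-increasing $x\in\R^d_{\geq0}$ let $Hx=\big(\frac1k\sum_{j\leq k}x_j\big)_{k\in\I_d}$, and define
$$h(N)=\sup_x\frac{N(D_{Hx})}{N(D_x)}\,.$$
By Hardy's inequality, $h(\|\cdot\|_p)\leq p/(p-1)$ for $1<p<\infty$, and clearly $h(\|\cdot\|)=1$. For every u.i.n.\ we have $h(N)\leq1+\log d$, because $Hx\prec_w(1+\log d)\,x$.

\begin{cor}\label{cor orbitas}
Let $C$ be the constant of Theorem \ref{teo main}. For every $G\in\cO_\beta$ there is $G_0\in\cO_\beta$ that commutes with $S$ and satisfies
$$s_k(S-G_0)\leq\frac Ck\,\sum_{j\leq k}s_j(S-G)\qquad\text{for every } k\in\I_d\,.$$
In particular, $N(S-G_0)\leq C\,h(N)\,N(S-G)$ for every u.i.n.\ $N$. Consequently, if $(\alpha_i)_{i\in\I_d}$ are the eigenvalues of $S$, then
$$\min_{G\in\cO_\beta}N(S-G)\ \leq\ \min_\pi N\big(D_{(\alpha_i-\beta_{\pi(i)})_i}\big)\ \leq\ C\,h(N)\min_{G\in\cO_\beta}N(S-G)\,.$$
\end{cor}

\begin{proof}
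Apply item 2 of Theorem \ref{teo main} to $S$ and $G$, and define $G_0$ by $G_0\,a_i=\beta_{\pi(i)}\,a_i$, where $\{a_i\}$ is an orthonormal basis with $S\,a_i=\alpha_i\,a_i$. The singular values of $S-G_0$ are the numbers $|\alpha_i-\beta_{\pi(i)}|$, and the statements follow from item 1 of Theorem \ref{teo prelis}.
\end{proof}

\pausa
If the multiplicities in the orbit are allowed to change, the factor $h(N)$ disappears.

\begin{cor}\label{cor orbitas2}
For every $G\in\cO_\beta$ there is a normal matrix $G_1$ that commutes with $S$, whose eigenvalues are eigenvalues of $G$ with at most twice their multiplicity, and such that
$$N(S-G_1)\leq C\,N(S-G)\qquad\text{for every u.i.n. } N\,.$$
\end{cor}

\begin{proof}
Define $G_1a_i=\beta_{\eta(i)}\,a_i$, with $\eta$ as in item 1 of Theorem \ref{teo main}. Then $s(S-G_1)\prec_w C\,s(S-G)$.
\end{proof}

\end{document}
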